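# Consistent Parametric Mortality Models: A Semimartingale Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mortality is usually described by a parametric law whose parameters are revised as information arrives. Such forecasts are consistent if the implied survival probabilities are martingales. We ask which parameter dynamics have this property, and show that the answer depends on the jumps that are admitted.

First, no finite-dimensional log-linear family of forward rates, whatever its smooth loadings, carries a nontrivial consistent Itô process with continuous paths. This covers projections of Lee–Carter and age-period-cohort type. Second, we determine all consistent Gompertz–Makeham models in which only the level may jump. The Gompertz slope cannot fall, the Makeham term cannot rise, and the level must be a tilted Neveu branching process with gamma immigration. Third, suppose that all parameters may jump. On a bounded range of maturities, every semimartingale of Gompertz–Makeham, Nelson–Siegel or Svensson parameters is then a limit in total variation of arbitrage-free models in the same family. For the last two families and unbounded maturities, this is true if and only if the long rate never falls.

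## 1 Introduction

Life tables are commonly summarized by a formula with few parameters. Under the law of Gompertz and Makeham, the force of mortality is an exponential function of age plus a constant. Modern projection methods, beginning with Lee and Carter (1992), write the logarithm of mortality as a linear combination of finitely many factors. In both cases the parameters are re-estimated as data arrive, and much of an insurer's longevity risk lies in these revisions.

The revisions cannot be arbitrary, because a forecast of a survival probability is a conditional expectation and hence a martingale. Tappe and Weber (2014) express this requirement as a drift condition of Heath–Jarrow–Morton type for surfaces of forward mortality rates with Wiener and Poisson noise. Related forward models are studied by Bauer, Benth and Kiesel (2012), Hunt and Blake (2021), and Zhu and Bauer (2022). The drift condition does not control the shape of later tables. The Lévy driven examples of Tappe and Weber start from a surface of Gompertz–Makeham type, but they do not keep this form and may produce negative rates. It is natural to ask whether a table can be revised randomly and consistently while keeping its parametric form.

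For interest rates, this is the consistency problem of Björk and Christensen (1999), and the known answers for the families used in practice are largely negative. Filipović (1999) excludes all nontrivial Itô processes for the Nelson–Siegel family, and Filipović (2000) finds severe restrictions for general exponential-polynomial families. Bayraktar, Chen and Poor (2005) extend the negative result for Nelson–Siegel curves to jumps of finite activity whose law is independent of the state and satisfies an exponential moment condition. The usual remedies are to enlarge the family, as in Christensen, Diebold and Rudebusch (2011), or to tolerate deviations from it, as in Nakayama and Tappe (2022). We keep the family exact and vary the class of dynamics.

**Contribution and Outline:** Section 2 fixes the setting. The next three sections treat three classes of dynamics and obtain three different answers.

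Section 3 deals with continuous paths. Theorem 3.1 excludes all log-linear families at once, for any number of factors and arbitrary smooth loadings, which may depend on time. Since the loadings are unspecified, the customary comparison of coefficients is not available. It is replaced by the transcendence theorem of Ax (1971).

Section 4 lets the level of a Gompertz–Makeham law jump. Theorem 4.1 shows that consistent models now exist, and that their noise is completely determined by the evolution of the other two parameters. No Markov or semimartingale property is assumed. To our knowledge, these are the first consistent stochastic forward models that obey the Gompertz–Makeham law at all times.

Section 5 admits arbitrary jumps. Theorem 5.2 identifies the semimartingales that are limits in total variation of arbitrage-free models within the same family. For exponential-polynomial curves, the monotonicity of the long rate, due to Dybvig, Ingersoll and Ross (1996), turns out to be the only restriction. Apart from this one condition, the negative results quoted above are undone by an event of arbitrarily small probability.

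Section 6 constructs a positive Gompertz–Makeham surface driven by one Poisson random measure, and a Lévy driven short rate whose forward curves are exactly of Nelson–Siegel form. The longer proofs are collected in the Appendix.

## 2 Definitions and Elementary Properties

We work on a filtered probability space $(\Omega,\mathcal F,\mathbb F,\mathbb P)$ under the usual conditions. Calendar time $t$ runs through a finite interval $[0,t^*]$. Maturities $T$ run through $[0,T^*)$, where $0<t^*<T^*\le\infty$. A finite $T^*$ corresponds to the last age of a life table.

Unless stated otherwise, we fix a cohort that is alive at time $0$ and omit its initial age $x$ from the notation. Given forward mortality rates $\mu_t(T)$, $t\le T$, the spot rate, the forward hazard process and the forward survival process are
$$
\gamma_t=\mu_t(t),\qquad \Gamma_t(T)=\int_0^t\gamma_r\,dr+\int_t^T\mu_t(r)\,dr,\qquad G_t(T)=e^{-\Gamma_t(T)}.
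$$

**Definition 2.1.** The model is *consistent* if $G(T)$ is a martingale on $[0,T\wedge t^*]$ for every $T<T^*$. It is *trivial* if, almost surely, $\mu_t(T)=\mu_0(T)$ for all $t$ and $T$.

This is the notion of consistency of Tappe and Weber (2014). If $\mu$ is read as a forward interest rate, then $G(T)$ is a discounted bond price, and consistency under an equivalent measure excludes arbitrage.

**Definition 2.2.** A *family* is a smooth function $f:\mathcal Z\times\mathbb R_+\to\mathbb R$, where $\mathcal Z\subset\mathbb R^d$ is a product of intervals. A *parameter process* is an adapted càdlàg process $Z$ with deterministic $Z_0$ such that $Z$ and $Z_-$ take values in $\mathcal Z$. It defines the model $\mu_t(T)=f(Z_t,T-t)$.

**Example 2.3.**

(i) The *Gompertz–Makeham family* is
$$
f(z,s)=ab\,e^{bs}+c,\qquad z=(a,b,c)\in(0,\infty)^2\times[0,\infty). \tag{2.1}
$$
We call $a$ the level, $b$ the slope and $c$ the Makeham term.

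(ii) An *exponential-polynomial family* is
$$
f(z,s)=\ell+\sum_{i=1}^n p_i(s)e^{-\lambda_i s},\qquad n\ge1, \tag{2.2}
$$
with polynomials $p_i$ of prescribed maximal degrees. The parameter $z$ consists of the long rate $\ell\in\mathbb R$, the real coefficients of the $p_i$, and the exponents $\lambda_i>0$. Any of the exponents may be held fixed, and any coefficient except $p_1(0)$ may be fixed at zero. The case $n=1$ with $p_1$ affine is the Nelson–Siegel family, which Diebold and Li (2006) use with a fixed exponent. Adding a multiple of $se^{-\lambda_2s}$ gives the Svensson family.

The first assertion of the next lemma is the theorem of Dybvig, Ingersoll and Ross (1996).

**Lemma 2.4.** *Let $T^*=\infty$. In a consistent model for the family (2.2), $\ell$ is nondecreasing. In a consistent model for the family (2.1), $b$ is nondecreasing.*

*Proof.* Let $r<t$. Since $\mathbb E[G_t(n)/G_r(n)]=1$ for integers $n\ge t$, Markov's inequality and the Borel–Cantelli lemma give $\Gamma_t(n)\ge\Gamma_r(n)-2\ln n$ for all large $n$, almost surely. Now $\Gamma_t(n)/n\to\ell_t$ in the first case and $(\ln\Gamma_t(n))/n\to b_t$ in the second. Right-continuity completes the proof. ∎

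We shall also need two integrals. For $u>0$,
$$
\begin{aligned}
\int_0^\infty\big(e^{-y(u-1)}-1+y(u-1)\big)\frac{e^{-y}}{y^2}\,dy&=u\ln u-(u-1),\\
\int_0^\infty\big(e^{-y(u-1)}-1+y(u-1)\big)\frac{e^{-y}}{y}\,dy&=(u-1)-\ln u .
\end{aligned} \tag{2.3}
$$
In each line, both sides have the same second derivative and vanish at $u=1$ together with their first derivatives.

## 3 Continuous Dynamics

Let $\varphi_0:\mathbb R^2\to\mathbb R$ and $\varphi=(\varphi_1,\dots,\varphi_d):\mathbb R^2\to\mathbb R^d$ be of class $C^\infty$. We consider the log-linear model
$$
\ln\mu_t(T)=\varphi_0(t,T)+Z_t\cdot\varphi(t,T). \tag{3.1}
$$
Here $Z$ is a continuous Itô process with deterministic initial value. That is, $Z$ is a continuous semimartingale with drift $\int\beta_t\,dt$ and covariation matrix $\int\Sigma_t\,dt$. The matrix $\Sigma$ may be singular, and $Z$ need not be Markovian.

**Theorem 3.1.** *Every consistent model of the form (3.1) is trivial.*

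*Proof.* See Appendix A. ∎

**Remark 3.2.** The Lee–Carter projection made at time $t$ is
$$
\ln\mu_t(T,x)=A(T+x)+B(T+x)\big(Z^1_t+Z^2_t(T-t)\big),
$$
with period index $Z^1$ and estimated trend $Z^2$. It has the form (3.1) for all smooth age profiles $A$ and $B$. The same holds if cohort effects, further factors or smooth deterministic corrections are added, and for the logarithmic version of the model of Cairns, Blake and Dowd (2006).

Theorem 3.1 is no objection to using these specifications for *spot* rates. It shows that the exact forward rates of a nontrivial model cannot be log-linear in finitely many continuous Itô factors.

## 4 Jumps in the Level

We turn to the family (2.1), so that
$$
\mu_t(T)=a_tb_te^{b_t(T-t)}+c_t. \tag{4.1}
$$
These rates are positive and increase with age. We denote the jump measure of $a$ by $\mathfrak m$.

**Theorem 4.1.** *Let $(a,b,c)$ be a parameter process such that $b$ and $c$ are continuous. The model (4.1) is consistent if and only if the following three conditions hold.*

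(i) *The slope $b$ is nondecreasing, and the Makeham term $c$ is nonincreasing.*

(ii) *The compensator of $\mathfrak m$ is*
$$
\nu(dt,dy)=\Big(\frac{a_t\,db_t}{b_t\,y^2}-\frac{dc_t}{b_t\,y}\Big)e^{-y}\,\mathbf 1_{\{y>0\}}\,dy. \tag{4.2}
$$

(iii) *The level is the semimartingale*
$$
da_t=a_tb_t\,dt-\frac{a_t\,db_t+dc_t}{b_t}+\int_0^\infty y\,(\mathfrak m-\nu)(dt,dy). \tag{4.3}
$$

*Proof.* See Appendix B. ∎

Proposition 6.1 below shows that such a level exists for any $b$ and $c$ that satisfy (i) and have bounded derivatives.

**Remark 4.2.**

(i) The term $a_tb_t\,dt$ accounts for ageing. Apart from it, $a$ evolves as a continuous-state branching process with mechanism $\lambda\mapsto(1+\lambda)\ln(1+\lambda)$, run on the clock $\ln b$. This is an exponential tilt of the process of Neveu (1992), whose mechanism is $\lambda\ln\lambda$; see also Bertoin and Le Gall (2000). In addition, there is immigration by a gamma subordinator, run on the clock $-\int dc/b$.

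(ii) By (4.3), the spot rate $\gamma=ab+c$ has drift $b(\gamma-c)\,dt$, and its martingale part has predictable quadratic variation
$$
(\gamma_t-c_t)\,db_t-b_t\,dc_t .
$$
All uncertainty must therefore be accompanied by a steeper slope or a smaller Makeham term. If both are constant, the model is trivial.

(iii) The static facts behind the sufficiency part belong to frailty theory. A Gompertz law is a mixture of steeper Gompertz laws with a tilted stable level, cf. Hougaard (1986), and a constant hazard is a gamma mixture of Gompertz laws. Theorem 4.1 shows that no other mechanism is available when $b$ and $c$ are continuous.

The theorem also restricts the dependence between cohorts. They cannot all respond proportionally to one period factor.

**Corollary 4.3.** *Suppose that two cohorts follow consistent models as in Theorem 4.1, with levels $a$ and $a'$. If $R=a'/a$ is continuous and never equal to $1$, then both models are trivial.*

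*Proof.* We have $\Delta a'=R\,\Delta a$, and $R$ is predictable. The jump compensator of $a'$ is thus the image of (4.2) under $y\mapsto R_ty$, namely
$$
\Big(\frac{R_ta_t\,db_t}{b_t\,y^2}-\frac{dc_t}{b_t\,y}\Big)e^{-y/R_t}\,\mathbf 1_{\{y>0\}}\,dy .
$$
As $R_t\ne1$, this is again of the form (4.2) only if it vanishes. Hence both slopes and both Makeham terms are constant. ∎

## 5 General Jump Dynamics

We now allow all parameters to jump. We also distinguish the measure that generates the observations from the pricing measure.

**Definition 5.1.** A parameter process $Z$ is *almost consistent* if the following holds for every $\varepsilon>0$. There is a filtered space with equivalent probability measures $\mathbb P'$ and $\mathbb Q'$, and a parameter process $Z'$ for the *same family*, such that:

(i) the model defined by $Z'$ is consistent under $\mathbb Q'$;

(ii) $|\mathbb P'(Z'\in B)-\mathbb P(Z\in B)|\le\varepsilon$ for every measurable set $B$ of paths on $[0,t^*]$.

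In this case, no test based on the observed path can distinguish $Z$ from the class of arbitrage-free models in the family. Its power against $Z$ is at most its size.

**Theorem 5.2.** *Let the parameter process $Z$ be a semimartingale.*

(i) *If $T^*<\infty$ and the family is (2.1) or (2.2), then $Z$ is almost consistent.*

(ii) *If $T^*=\infty$ and the family is (2.2), then $Z$ is almost consistent if and only if its long rate $\ell$ is almost surely nondecreasing.*

*Proof.* See Appendix C. ∎

**Remark 5.3.**

(i) No drift condition is imposed on $Z$. For maturities up to thirty years, say, all four Nelson–Siegel parameters may follow an arbitrary diffusion. For unbounded maturities, this remains true for the three parameters other than $\ell$.

(ii) The process $Z'$ follows $Z$ until a random time, at which it makes one additional jump inside the family. Repairing a martingale property by a rarely observed event is an old idea, familiar from the peso problem and the exit measure of Föllmer (1972). What has to be shown here is that one jump law on a finite-dimensional family can repair all maturities exactly and simultaneously.

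(iii) The targets of the additional jump may be extreme. They are Gompertz laws with large slopes in the family (2.1), and curves whose short rate may be very negative in the family (2.2). The jump is rare under $\mathbb P'$, but it need not be rare under $\mathbb Q'$.

(iv) For the family (2.1) with $T^*=\infty$, Lemma 2.4 shows that the slope of an almost consistent process is nondecreasing. We do not characterize the almost consistent processes in this case.

## 6 Examples: Models Driven by a Poisson Random Measure

### 6.1 A consistent Gompertz–Makeham surface

Let $\mathfrak p$ be an $\mathbb F$-Poisson random measure with mark space $E=(0,\infty)\times\{1,2\}$ and intensity $dt\,d\xi$ on each of the two half-lines. We write $\tilde{\mathfrak p}$ for the compensated measure. Let $J_1$ and $J_2$ be the inverses of the decreasing bijections of $(0,\infty)$ given by
$$
n_1(y)=\int_y^\infty r^{-2}e^{-r}\,dr,\qquad n_2(y)=\int_y^\infty r^{-1}e^{-r}\,dr,
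$$
and put $J_i(\infty)=0$.

For each cohort $x\ge0$, choose $a_0(x)>0$ and absolutely continuous processes $b(x)>0$ and $c(x)\ge0$ with deterministic initial values. Their derivatives are assumed to be bounded and predictable, with $\dot b\ge0$ and $\dot c\le0$. Omitting $x$, we set $\kappa=\dot b/b$, $\iota=-\dot c/b$ and
$$
\delta_t(a,\xi,1)=J_1\Big(\frac{\xi}{\kappa_ta}\Big),\qquad \delta_t(a,\xi,2)=J_2\Big(\frac{\xi}{\iota_t}\Big).
$$

**Proposition 6.1.** *For every cohort, the equation*
$$
da_t=\big((b_t-\kappa_t)a_t+\iota_t\big)\,dt+\int_E\delta_t(a_{t-},\cdot)\,d\tilde{\mathfrak p} \tag{6.1}
$$
*has a unique strong solution with $a>0$ and $a_->0$. The forward mortality rates*
$$
\mu_t(T,x)=a_t(x)b_t(x)e^{b_t(x)(T-t)}+c_t(x)
$$
*are consistent for all cohorts and all maturities.*

*Proof.* See Appendix D. ∎

All cohorts are exposed to the same shocks. The size of their response is a nonlinear function of their level, in accordance with Corollary 4.3.

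### 6.2 An exact Nelson–Siegel model

The first integral in (2.3) is also valid for $u<1$, and this produces an interest rate model. Let $\alpha,\lambda>0$ and $m\in\mathbb R$. Let $X$ be the pure-jump Lévy martingale with Lévy measure $\alpha y^{-2}e^{-y}\mathbf 1_{\{y>0\}}dy$, and define the short rate by
$$
d\gamma_t=\lambda(m-\gamma_t)\,dt-\lambda\,dX_t .
$$
With $u_s=e^{-\lambda s}$, we have
$$
\int_t^{t+s}\gamma_r\,dr=ms+(\gamma_t-m)\frac{1-u_s}{\lambda}+\int_t^{t+s}(u_{t+s-r}-1)\,dX_r .
$$
By (2.3), the logarithm of the bond price $\mathbb E[\exp(-\int_t^{t+s}\gamma_r\,dr)\,|\,\mathcal F_t]$ equals
$$
-ms-(\gamma_t-m)\frac{1-u_s}{\lambda}+\alpha\int_0^s(u_r\ln u_r-u_r+1)\,dr .
$$
Differentiation in $s$ gives the forward curve
$$
\mu_t(t+s)=m-\alpha+(\gamma_t-m+\alpha+\alpha\lambda s)\,e^{-\lambda s}.
$$
This nontrivial consistent model stays in the Nelson–Siegel family at all times. Its jumps have infinite activity, which places it outside the assumptions of Bayraktar, Chen and Poor (2005).

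## A Appendix to Section 3: Continuous Dynamics

We use the following result.

**Theorem A.1** (Ax 1971). *Let $f_1,\dots,f_n\in\mathbb C[[y]]$, $n\ge1$, have zero constant terms and be linearly independent over $\mathbb Q$. Then $\mathbb C(f_1,\dots,f_n,e^{f_1},\dots,e^{f_n})$ has transcendence degree at least $n+1$ over $\mathbb C$.*

Consider a consistent model (3.1), and put $v=\ln\mu$ and
$$
\sigma_t(T)=\Sigma_t^{1/2}\varphi(t,T),\qquad w=\partial_t\varphi_0+Z\cdot\partial_t\varphi+\beta\cdot\varphi,\qquad S_t(T)=\int_t^T\mu_t(r)\sigma_t(r)\,dr .
$$
Then $v(T)$ has drift $w(T)\,dt$ and quadratic variation $|\sigma(T)|^2dt$. By Itô's formula, the martingale property of $G(T)$ gives
$$
\int_t^T\mu_t(r)\Big(w_t(r)+\tfrac12|\sigma_t(r)|^2\Big)dr=\tfrac12|S_t(T)|^2
$$
for $\mathbb P\otimes dt$-almost all $(\omega,t)$ with $t<T$. By continuity in $T$, one null set serves for all maturities. Outside it, differentiation yields
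$$
\sigma\cdot S=w+\tfrac12|\sigma|^2,\qquad \partial_TS=\mu\sigma,\qquad t<T<T^*. \tag{A.1}
$$

Fix $t<T_0<T^*$. In the next two lemmas, each smooth function of $T$ is replaced by its formal Taylor series at $T_0$, regarded as an element of the field $\mathbb R((y))$. This respects sums, products, derivatives and exponentials. Let $\mathbb K_j$ be the subfield generated over $\mathbb R$ by the series of $\varphi_i(t,\cdot)$ and $\partial_t\varphi_i(t,\cdot)$, $0\le i\le d$, and their derivatives up to order $j$. The field $\mathbb K=\mathbb K_d$ is finitely generated and does not depend on $\omega$.

**Lemma A.2.** *If (A.1) holds at $(\omega,t)$ and the series $\sigma$ is not zero, then the series $\mu$ is algebraic over $\mathbb K$.*

*Proof.* Apply a constant orthogonal transformation to $\sigma$ and $S$ so that $\sigma_1,\dots,\sigma_m$ are linearly independent over $\mathbb R$ and the remaining components of $\sigma$ are zero series. Here $1\le m\le d$. We discard the remaining components of both vectors, which does not affect (A.1).

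We claim that $\sigma^{(j)}\cdot S\in\mathbb K_j+\mu\mathbb K_j$ for all $j$. For $j=0$ this is (A.1). If $\sigma^{(j)}\cdot S=A+\mu B$, then
$$
\sigma^{(j+1)}\cdot S=A'+\mu\big(B'+v'B-\sigma^{(j)}\cdot\sigma\big),
$$
which proves the claim. The Wronskian of linearly independent formal power series is nonzero. Solving the equations for $j=0,\dots,m-1$, we therefore obtain $S=q+\mu p$ with $p,q\in\mathbb K_{d-1}^m$.

Suppose that $\mu$ is transcendental over $\mathbb K$. Comparing the coefficients of $\mu$ in (A.1) gives
$$
\sigma\cdot p=0,\qquad p'+v'p=\sigma .
$$
Hence $(\mu^2\,p\cdot p)'=2\mu^2\,p\cdot\sigma=0$, so that $\mu^2\,p\cdot p$ is a real constant. Transcendence forces $p\cdot p=0$. A sum of squares in $\mathbb R((y))$ vanishes only if all its terms do. Thus $p=0$ and $\sigma=0$, a contradiction. ∎

**Lemma A.3.** *On the event that (A.1) holds at time $t$ and $\partial_T\sigma_t(T_0)\ne0$, the random variable $\partial_Tv_t(T_0)$ takes only countably many values.*

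*Proof.* Let $V\subset\mathbb K$ be the real span of the series $\varphi_i(t,\cdot)-\varphi_i(t,T_0)$, $1\le i\le d$. The set
$$
V_0=\{g\in V: e^g\text{ is algebraic over }\mathbb K\}
$$
is a vector space over $\mathbb Q$. By Theorem A.1, its dimension is at most the transcendence degree of $\mathbb K$ over $\mathbb R$, which is finite. Hence $V_0$ is countable.

If $z$ and $\bar z$ are two values of $Z_t$ on the given event, then Lemma A.2 shows that $(z-\bar z)\cdot(\varphi(t,\cdot)-\varphi(t,T_0))\in V_0$. The linear coefficient of this series is the difference of the two corresponding values of $\partial_Tv_t(T_0)$. ∎

*Proof of Theorem 3.1.*

*Step 1: the volatility does not depend on the maturity.* Fix $T_0<T^*$. The process $X_t=\partial_Tv_t(T_0)$, $t\le T_0\wedge t^*$, is a continuous semimartingale with $d\langle X\rangle_t=|\partial_T\sigma_t(T_0)|^2dt$. Let $\tilde X$ be an independent copy on the product space. By the occupation time formula,
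$$
\int\mathbf 1_{\{X_t=\tilde X_t\}}\,d\langle X\rangle_t\le\int\mathbf 1_{\{X_t-\tilde X_t=0\}}\,d\langle X-\tilde X\rangle_t=0 .
$$
Consequently, for almost every $t$,
$$
\mathbb P\big(X_t=\xi,\ \partial_T\sigma_t(T_0)\ne0\big)\,\mathbb P(X_t=\xi)=0\qquad\text{for all }\xi\in\mathbb R .
$$
The first factor is at most the second, so it vanishes. By Lemma A.3, $\partial_T\sigma_t(T_0)=0$ almost surely for almost every $t<T_0\wedge t^*$. Letting $T_0$ run through the rationals, we find that $\sigma_t(T)=\sigma_t$ is independent of $T\in[t,T^*)$, almost everywhere.

*Step 2: only finitely many shapes occur.* Now fix $T_0\in(t^*,T^*)$. For $T\in[T_0,T^*)$, put
$$
Y_t=\mu_t(T_0),\qquad h_t(T)=\frac{\mu_t(T)}{Y_t},\qquad H_t(T)=\int_{T_0}^Th_t(r)\,dr,\qquad \kappa_t=\frac12\int_0^tY_r|\sigma_r|^2dr .
$$
By Step 1, $\ln h(T)$ has no martingale part. By (A.1), its drift rate is $w_t(T)-w_t(T_0)=|\sigma_t|^2Y_tH_t(T)$. Thus $dh=2hH\,d\kappa$, and integration in $T$ gives $dH=H^2d\kappa$. It follows that $\kappa_tH_0<1$ and
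$$
H_t=\frac{H_0}{1-\kappa_tH_0},\qquad h_t=\frac{h_0}{(1-\kappa_tH_0)^2}.
$$
By (3.1), the function $\ln(1-\kappa_{t^*}H_0)$ therefore lies in the finite-dimensional space spanned by $1$, $\varphi_i(0,\cdot)$ and $\varphi_i(t^*,\cdot)$, $0\le i\le d$.

The function $H_0$ is deterministic, and its range contains a right neighborhood of $0$. Expanding the logarithm and using the Vandermonde determinant, we see that the functions $\ln(1-kH_0)$ for distinct $k>0$ are linearly independent. Hence $\kappa_{t^*}$ takes only finitely many values outside a null set.

*Step 3: the volatility vanishes.* Suppose that $A=\{\kappa_{t^*}>0\}$ has positive probability, and let $k$ be the smallest positive value of $\kappa_{t^*}$. Define
$$
\rho=\inf\{t:\kappa_t>0\}\wedge t^*,\qquad \tau=\inf\{t:\kappa_t\ge k\}\wedge t^* .
$$
Then $A=\{\rho<t^*\}\in\mathcal F_\rho$, $\kappa_\rho=0$, and $\kappa_\tau=k$ on $A$.

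Let $\mathbb P^*$ be the equivalent measure with density $G_{t^*}(T_0)/G_0(T_0)$. By (A.1) and Girsanov's theorem, $Y$ is a continuous local $\mathbb P^*$-martingale, and $d\langle Y\rangle=2Y\,d\kappa$. By Itô's formula,
$$
\exp\Big(-\frac{nY_t}{1+n(k-\kappa_t)}\Big),
$$
stopped at $\tau$, is a bounded $\mathbb P^*$-martingale for each $n\in\mathbb N$. Hence
$$
\mathbb E^*\big[\mathbf 1_Ae^{-nY_\tau}\big]=\mathbb E^*\big[\mathbf 1_Ae^{-nY_\rho/(1+nk)}\big]\ge\mathbb E^*\big[\mathbf 1_Ae^{-Y_\rho/k}\big]>0 .
$$
Since $Y_\tau>0$, the left-hand side tends to zero as $n\to\infty$, a contradiction.

Thus $\sigma=0$ almost everywhere, and then $w=0$ by (A.1). So $v_t(T)$ is constant in $t$. ∎

## B Appendix to Section 4: Jumps in the Level

*Proof of Theorem 4.1.* Put $F(z,s)=a(e^{bs}-1)+cs$, so that $\Gamma_t(T)=\int_0^t\gamma_r\,dr+F(Z_t,T-t)$. We first assume that the model is consistent.

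*Step 1: the parameters are semimartingales.* Choose $\eta>0$ with $t^*+3\eta<T^*$, and let $T_i=t^*+i\eta$ for $0\le i\le3$. The martingales $G(T_i)$ and their left limits are strictly positive, so the $\Gamma(T_i)$ are semimartingales. So are
$$
D^i_t=\Gamma_t(T_{i+2})-2\Gamma_t(T_{i+1})+\Gamma_t(T_i)=a_te^{b_t(T_i-t)}(e^{b_t\eta}-1)^2,\qquad i=0,1.
$$
Hence $b=\eta^{-1}\ln(D^1/D^0)$ is a semimartingale. We then recover $a$ from $D^0$, and $c$ from $\Gamma(T_1)-\Gamma(T_0)$.

*Step 2: the drift condition.* By Jacod and Shiryaev (2003, Prop. II.2.9), there is a predictable increasing process $K$ such that $dt=\theta\,dK$ and the characteristics of $Z$ have densities with respect to $K$. Denote the drift by $(\beta^a,\beta^b,\beta^c)$, the continuous covariation by $\Sigma$, and the jump kernel of $a$ by $N$. We use the truncation function $\chi(y)=y\mathbf 1_{\{|y|\le1\}}$, and write $a$ for $a_{t-}$. The measure $N$ is carried by $[-a,\infty)$. Therefore
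$$
\psi(u)=\int\big(e^{-y(u-1)}-1+\chi(y)(u-1)\big)N(dy)
$$
is finite and real analytic on $(1,\infty)$.

With $u=e^{b(T-t)}$, we have $\gamma-\partial_sF=-ab(u-1)$ and
$$
\nabla F=\Big(u-1,\ \frac ab\,u\ln u,\ \frac{\ln u}b\Big),\qquad \partial_a\partial_bF=\frac{u\ln u}{b},\qquad\partial_b^2F=\frac a{b^2}\,u\ln^2u .
$$
The other second derivatives in $z$ vanish. By Itô's formula, $G(T)$ is a local martingale if and only if, $\mathbb P\otimes dK$-almost everywhere on $\{t<T\}$,
$$
\psi(u)+\tfrac12\nabla F^\top\Sigma\,\nabla F=p_0(u-1)+p_1u\ln u+p_2u\ln^2u+p_3\ln u, \tag{B.1}
$$
where
$$
p_0=\beta^a-\theta ab,\qquad p_1=\frac{a\beta^b+\Sigma^{ab}}b,\qquad p_2=\frac{a\Sigma^{bb}}{2b^2},\qquad p_3=\frac{\beta^c}b .
$$
Outside one null set, (B.1) holds for all rational $T\in(t,T^*)$. By analyticity, it then holds for all $u>1$.

*Step 3: behavior for large $u$.* We have $\psi\ge-N(\{|y|>1\})$, and the quadratic form in (B.1) is nonnegative. Hence both are $O(u\ln^2u)$ as $u\to\infty$. Dividing the quadratic form by $u^2\ln^2u$ gives $\Sigma^{bb}=0$, so the $b$-row of $\Sigma$ vanishes. Dividing by $u^2$ then shows that the $a$-row vanishes. Moreover, $N$ does not charge $(-\infty,0)$, since $\psi$ would otherwise grow exponentially.

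*Step 4: Laplace inversion.* Put $q=\Sigma^{cc}/b^2\ge0$. Differentiating (B.1) twice yields
$$
\int_0^\infty e^{-uy}\,y^2e^yN(dy)=\frac{p_1}u-\frac{p_3}{u^2}-q\,\frac{1-\ln u}{u^2},\qquad u>1.
$$
If $\gamma_E$ denotes Euler's constant, then $(1-\ln u)/u^2$ is the Laplace transform of $y(\ln y+\gamma_E)$. By uniqueness of Laplace transforms,
$$
y^2e^yN(dy)=\big(p_1-p_3y-qy(\ln y+\gamma_E)\big)\,dy .
$$
This density must be nonnegative. Letting $y\to\infty$ gives first $q=0$ and then $p_3\le0$. Letting $y\to0$ gives $p_1\ge0$.

Thus $\Sigma=0$. As $b$ and $c$ are continuous, we obtain $p_1\,dK=a\,db/b$ and $p_3\,dK=dc/b$. This proves (i) and (ii). In particular, $a$ is a special semimartingale with drift density $\bar\beta=\beta^a+\int_{\{y>1\}}y\,N(dy)$. By (2.3), equation (B.1) now reads
$$
p_1\big(u\ln u-(u-1)\big)-p_3\big((u-1)-\ln u\big)=(\bar\beta-\theta ab)(u-1)+p_1u\ln u+p_3\ln u .
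$$
This holds exactly when $\bar\beta=\theta ab-p_1-p_3$, which is (iii).

Conversely, under (i)–(iii), the last computation shows that (B.1) holds for all $u>1$. Hence every $G(T)$ is a local martingale. It is bounded by $1$, and so it is a martingale. ∎

## C Appendix to Section 5: General Jump Dynamics

We begin with an exact mixture representation. The passage from approximate to exact representations by repeated subtraction is known from the theory of positive bases; see Hayman and Lyons (1990).

Let $\mathcal C$ be the set of continuous functions $g$ on $\mathbb R_+$ such that $g(s)\ge\eta e^{-Cs}$ for some $\eta,C>0$. We consider two countable systems of functions on $\mathbb R_+$.

(a) For a fixed $\lambda>0$, the functions $u^me^{-n(u-1)}$, where $u=e^{-\lambda s}$ and $m,n\in\mathbb N_0$. These are the discount curves of the forward curves $m\lambda-n\lambda e^{-\lambda s}$.

(b) The Gompertz densities $ab\,e^{bs}\exp(-a(e^{bs}-1))$, where $b\in\mathbb N$ and $a=e^{-br}$ with $r\in\mathbb Q$.

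**Lemma C.1.** *Let $(k_j)$ be an enumeration of (a) or of (b). Every $g\in\mathcal C$ is a pointwise convergent sum $g=\sum_j\pi^jk_j$ with $\pi^j\ge0$. If $g(s)$ is a measurable function of a parameter for each $s$, then the $\pi^j$ can be chosen measurable in this parameter.*

*Proof.* Let $\mathcal D$ be the countable set of finite combinations of the $k_j$ with nonnegative rational coefficients. We first show that, for every $C>0$, each continuous $\phi\ge0$ with compact support in $\mathbb R_+$ is a limit of elements of $\mathcal D$ in the norm $\|\phi\|=\sup_{s\ge0}e^{Cs}|\phi(s)|$.

In case (a), we may increase $C$ so that $C=m_0\lambda$ with $m_0\in\mathbb N$. The function $\Phi(u)=u^{-m_0}\phi(-\lambda^{-1}\ln u)$ on $(0,1]$ vanishes near $0$. Extend it to a nonnegative continuous function with compact support in $\mathbb R_+$. The finite sums
$$
\sum_m\Phi(m/n)\,e^{-nu}\frac{(nu)^m}{m!}
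$$
converge to $\Phi$ uniformly on $[0,1]$, by Chebyshev's inequality for the Poisson law (Szász 1950). Multiplication by $u^{m_0}$ gives approximations of $\phi$ in $\|\cdot\|$.

In case (b), extend $\phi$ to a nonnegative continuous function on $\mathbb R$ with support in some interval $[-1,s_0]$. The probability densities $\varrho_b(s)=be^{bs}\exp(-e^{bs})$ on $\mathbb R$ form an approximate identity, so $\phi*\varrho_b\to\phi$ uniformly as $b\to\infty$. Since $\varrho_b(s)\le2be^{-bs}$, we have for $b>C$ and $s\ge s_0+1$
$$
e^{Cs}(\phi*\varrho_b)(s)\le2b\,e^{-(b-C)}e^{Cs_0}\int\phi .
$$
Hence the convergence holds in $\|\cdot\|$. For $b>C$, the map $r\mapsto\varrho_b(\cdot-r)$ is continuous in this norm, so the convolution is a limit of Riemann sums with rational nodes. Each $\varrho_b(\cdot-r)$ with $r\in\mathbb Q$ is a positive multiple of a function in (b).

In both cases the approximations have finitely many terms, each of finite norm. Their coefficients can therefore be made rational.

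Now let $g\in\mathcal C$ with constants $\eta$ and $C$, and let $L\in\mathbb N$. Choose $\phi$ as above with $\phi\le g/2$ on $\mathbb R_+$ and $\phi=g/2$ on $[0,L]$. Approximating it within $\eta/4$, we find $k\in\mathcal D$ such that
$$
k\le\tfrac34g\ \text{ on }\mathbb R_+,\qquad k\ge\tfrac14g\ \text{ on }[0,L]. \tag{C.1}
$$
Set $g_0=g$. Given $g_{L-1}$, let $k^{(L)}$ be the first element in a fixed enumeration of $\mathcal D$ that satisfies (C.1) for $g_{L-1}$ and $L$, and put $g_L=g_{L-1}-k^{(L)}$. Then $g_L\ge g_{L-1}/4$, so that $g_L\in\mathcal C$. Also $g_L\le\frac34g_{L-1}$ on $[0,L]$. Hence $g_L\to0$ pointwise, and $g=\sum_Lk^{(L)}$.

The choices are measurable, because (C.1) only needs to be checked at rational points. ∎

*Proof of Theorem 5.2.* For the necessity in (ii), Lemma 2.4 shows that the long rate of $Z'$ is nondecreasing almost surely under $\mathbb Q'$, and hence under $\mathbb P'$. The long rate of $Z$ is therefore nondecreasing with probability at least $1-\varepsilon$, for every $\varepsilon>0$. It remains to prove (i) and the sufficiency in (ii).

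*Step 1: reduction to a compact set.* Choose a compact box $\mathcal B\subset\mathcal Z$ that contains $Z_0$ and, with probability at least $1-\varepsilon$, the whole path of $Z$. Let $\rho$ be the first exit time from $\mathcal B$, and replace $Z_t$ by $Z_{\rho-}$ for $t\ge\rho$, where $Z_{0-}=Z_0$. This changes the law by at most $\varepsilon$. It preserves the semimartingale property and the monotonicity of $\ell$. We may thus assume that $Z$ takes values in $\mathcal B$.

*Step 2: the defect.* The process $Z$ is now special. Let $(\beta,\Sigma,N)$ be the densities of its characteristics, without truncation, with respect to a predictable increasing process $K$ with $K_0=0$ and $dt=\theta\,dK$. We choose $K$ so that
$$
\theta+|\beta|+\operatorname{tr}\Sigma+\int|\zeta|^2N(d\zeta)\le1 . \tag{C.2}
$$
The measure $N_t$ is carried by $\mathcal B-Z_{t-}$. Setting the densities to zero on a predictable null set, we may assume that such properties hold everywhere.

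Put $h(z,s)=\exp(-\int_0^sf(z,r)\,dr)$ and $R_t=\exp(-\int_0^t\gamma_r\,dr)$, so that $G_t(T)=R_th(Z_t,T-t)$. With $h$ and its derivatives evaluated at $(Z_{t-},s)$, define
$$
\begin{aligned}
D_t(s)={}&\theta_t\big(f(Z_{t-},s)-f(Z_{t-},0)\big)h+\beta_t\cdot\nabla h+\tfrac12\operatorname{tr}(\Sigma_t\nabla^2h)\\
&+\int\big(h(Z_{t-}+\zeta,s)-h-\zeta\cdot\nabla h\big)N_t(d\zeta).
\end{aligned}
$$
By Itô's formula,
$$
M_t=G_t(T)-\int_0^tR_rD_r(T-r)\,dK_r,\qquad t\le T\wedge t^*, \tag{C.3}
$$
is a local martingale. The function $D_t$ is continuously differentiable, and $D_t(0)=0$. By (C.2) and Taylor's formula, $D_t$ and $\partial_sD_t$ are bounded on bounded intervals, uniformly in $(\omega,t)$.

*Step 3: the jump law.* For a constant $\Lambda>0$, let
$$
g_t(s)=h(Z_{t-},s)-\frac{D_t(s)}\Lambda ,
$$
so that $g_t(0)=1$. We claim that, for large $\Lambda$, there are points $z_j\in\mathcal Z$ and predictable weights $\pi^j_t\ge0$ such that
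$$
g_t(s)=\sum_j\pi_t^j\,h(z_j,s),\qquad 0\le s<T^* . \tag{C.4}
$$
Taking $s=0$ then shows that the weights sum to $1$. For the family (2.2), we use system (a) with an admissible value $\lambda$ of $\lambda_1$. There are three cases.

*Family (2.2) with $T^*<\infty$.* The function $h$ is bounded away from zero on $\mathcal B\times[0,T^*]$. Hence $g_t>0$ on $[0,T^*]$ for large $\Lambda$. Continue $g_t$ as a constant beyond $T^*$, and apply Lemma C.1.

*Family (2.1) with $T^*<\infty$.* Here $-\partial_sh=fh$ is also bounded away from zero. Hence $g_t>0$ and $-g_t'>0$ on $[0,T^*]$ for large $\Lambda$. Continue $g_t$ beyond $T^*$ by the decaying exponential with the same value and derivative at $T^*$. Then $-g_t'$ is a probability density that belongs to $\mathcal C$. Apply Lemma C.1 with system (b), and integrate over $[s,\infty)$.

*Family (2.2) with $T^*=\infty$ and $\ell$ nondecreasing.* Write $z=(\ell,z^0)$ and $h(z,s)=e^{-\ell s}h_0(z^0,s)$. On $\mathcal B\times\mathbb R_+$, the functions $f$, $h_0$, $1/h_0$ and the first two $z^0$-derivatives of $h_0$ are bounded. Since $\ell$ is nondecreasing, the $\ell$-row of $\Sigma$ vanishes, $N$ is carried by $\{\zeta^\ell\ge0\}$, and $\beta^\ell\ge\int\zeta^\ell N(d\zeta)$.

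The terms of $D$ that contain $\partial_\ell h$ thus add up to $(\beta^\ell-\int\zeta^\ell N(d\zeta))\,\partial_\ell h\le0$. In the remaining integral, we use $h(z+\zeta,s)\le e^{-\ell s}h_0(z^0+\zeta^0,s)$ and Taylor's formula for $h_0$. Together with (C.2), this gives a constant $C_0$ such that $D_t(s)\le C_0h(Z_{t-},s)$ for all $s\ge0$. For $\Lambda\ge2C_0$, we obtain $g_t\ge h(Z_{t-},\cdot)/2$. Hence $g_t\in\mathcal C$, and Lemma C.1 applies.

In every case, the curve $f(z_j,\cdot)$ is a constant plus one exponential. There is consequently a continuous path $z_j(r)$, $r\ge0$, in $\mathcal Z$ with $f(z_j(r),s)=f(z_j,s+r)$.

*Step 4: the consistent model.* Let $S=1/\mathcal E(\Lambda K)$, where $\mathcal E$ is the stochastic exponential. The process $S$ is predictable, nonincreasing and strictly positive, and
$$
dS_t=-\Lambda S_t\,dK_t ,
$$
also at the jump times of $K$.

We enlarge $\Omega$ by a time $\tau\in(0,t^*]\cup\{\infty\}$ and, on $\{\tau<\infty\}$, a mark $J\in\mathbb N$. Let $\mathbb Q'$ agree with $\mathbb P$ on $\mathcal F$ and satisfy
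$$
\mathbb Q'(\tau\in dt,\,J=j\mid\mathcal F)=\Lambda S_t\pi_t^j\,dK_t,\qquad \mathbb Q'(\tau=\infty\mid\mathcal F)=S_{t^*}.
$$
Let $\mathcal F'_t$ be generated by $\mathcal F_t$ and the events $\{\tau\le r,J=j\}$ with $r\le t$. Define
$$
Z'_t=Z_t\ \text{ for }t<\tau,\qquad Z'_t=z_J(t-\tau)\ \text{ for }t\ge\tau .
$$
Fix $T<T^*$. The survival process $G'_t(T)$ of $Z'$ equals $G_t(T)$ for $t<\tau$. For $t\ge\tau$, it is constant and equal to $R_\tau h(z_J,T-\tau)$.

Let $r<t\le T\wedge t^*$. The increment $G'_t(T)-G'_r(T)$ vanishes on $\{\tau\le r\}$. On $\{\tau>r\}$, any event $A'\in\mathcal F'_r$ coincides with some $A\in\mathcal F_r$. Conditioning on $\mathcal F$ and using (C.4), we get
$$
\mathbb E_{\mathbb Q'}\big[\mathbf 1_{A'}\big(G'_t(T)-G'_r(T)\big)\big]=\mathbb E\big[\mathbf 1_A(Y_t-Y_r)\big],
$$
where
$$
Y_t=\mathbb E_{\mathbb Q'}[G'_t(T)\mid\mathcal F]=S_tG_t(T)+\int_0^t\Lambda S_qR_q\,g_q(T-q)\,dK_q .
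$$
The process $Y$ is bounded, because $\int\Lambda S\,dK\le1$ and the other factors are bounded for fixed $T$. In particular, $G'_t(T)$ is integrable.

Since $S$ is predictable and of finite variation, $d(SG)=S\,dG+G_-\,dS$; see Jacod and Shiryaev (2003, Prop. I.4.49). Moreover,
$$
\Lambda R_tg_t(T-t)=\Lambda G_{t-}(T)-R_tD_t(T-t).
$$
Together with (C.3), this yields $dY=S\,dM$. So $Y$ is a bounded local martingale, and hence a martingale. Therefore $G'(T)$ is a $\mathbb Q'$-martingale. Being right-continuous, it remains one after the usual augmentation of the filtration.

*Step 5: the statistical measure.* Let $\mathbb P_\infty$ agree with $\mathbb P$ on $\mathcal F$ and satisfy $\mathbb P_\infty(\tau=\infty)=1$. Since $S_{t^*}>0$, we have $\mathbb P_\infty\ll\mathbb Q'$. Thus
$$
\mathbb P'=(1-\varepsilon)\mathbb P_\infty+\varepsilon\mathbb Q'
$$
is equivalent to $\mathbb Q'$. Under $\mathbb P_\infty$ we have $Z'=Z$. Taking Step 1 into account, the two laws in Definition 5.1 differ by at most $2\varepsilon$. ∎

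## D Appendix to Section 6: Examples

*Proof of Proposition 6.1.* For $m>0$, the images of Lebesgue measure under $\xi\mapsto J_1(\xi/m)$ and $\xi\mapsto J_2(\xi/m)$ are $my^{-2}e^{-y}dy$ and $my^{-1}e^{-y}dy$, respectively. In particular, both functions have $L^2(d\xi)$-norm $\sqrt m$.

At $y=J_1(\xi/m)$, we have
$$
m\,\partial_mJ_1(\xi/m)=n_1(y)\,y^2e^y\le y .
$$
Hence $\|\partial_mJ_1(\cdot/m)\|_{L^2}\le m^{-1/2}$, and
$$
\|\delta_t(a,\cdot)-\delta_t(\bar a,\cdot)\|_{L^2(E)}\le2\sqrt{\kappa_t}\,\big|\sqrt a-\sqrt{\bar a}\big| .
$$
The coefficients of (6.1) are thus Lipschitz continuous on compact subsets of $(0,\infty)$, uniformly in $(\omega,t)$. Picard iteration gives a unique solution up to the exit time $\tau_n$ from $(1/n,n)$. All jumps are positive, so the solution is still positive at $\tau_n$.

Let $V(a)=a-\ln a$, and note that $V(a)\ge\max\{1,a/2,\ln(1/a)\}$. By Itô's formula, the drift rate of $V(a_t)$ is
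$$
\Big(1-\frac1a\Big)\big((b-\kappa)a+\iota\big)+\kappa\int_0^\infty\frac{r-\ln(1+r)}{r^2}e^{-ar}dr+\iota\int_0^\infty\Big(\frac ya-\ln\Big(1+\frac ya\Big)\Big)\frac{e^{-y}}y\,dy .
$$
The last term is at most $\iota/a$, and this cancels against the first term. The middle integral is at most $\frac32+\ln^+(1/a)$. The drift rate is therefore bounded by a constant multiple of $V(a)$.

By Gronwall's lemma, $\mathbb E[V(a_{t^*\wedge\tau_n})]$ is bounded in $n$. Since $V\ge\ln n$ outside $(1/n,n)$, it follows that $\mathbb P(\tau_n\le t^*)\to0$. The solution thus exists on $[0,t^*]$, with $a>0$ and $a_->0$. Its jump compensator is (4.2), and (6.1) is the same as (4.3). Consistency follows from Theorem 4.1. ∎
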